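\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
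\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\title{A Determinant Proof of $p$-adic Rigidity at Rank Two Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu proved a cohomological criterion, valid in every dimension, for a parameter
of a Calabi--Yau pencil to be fixed by the excellent Frobenius of Beukers and
Vlasenko and to give supercongruences modulo $p^{2s}$. We deduce this criterion
from one elementary congruence for the Cartier operator and one $2$-by-$2$
determinant. The proof needs neither the structure theory of Dwork crystals
nor the Gauss--Manin connection. It also shows that the two Hasse--Witt
conditions, which Fu assumes, follow from the remaining hypotheses.

We then give a shorter proof of Fu's theorem on the Hulek--Verrill $A_4$ family
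at $t_*=-1/7$. A calculation modulo $p$ along one edge of the Newton polytope
replaces the construction of a bounded surjection onto crystalline cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The letter $p$ always stands for an odd prime.

\subsection{Rank two attractors and the excellent Frobenius}

A complex Calabi--Yau threefold is called a rank two attractor when the plane
$H^{3,0}\oplus H^{0,3}$ is defined over $\Q$ \cite{Moore,COES}. The $p$-adic
counterpart of this plane is a Frobenius-stable plane in crystalline cohomology
that passes through the holomorphic form.

For a sufficiently symmetric pencil $1-Tg(\bx)=0$, Beukers and Vlasenko
\cite{BV3} study a $p$-adic module of rational functions together with its
Cartier operator. They single out a lift $\sigma_{\exc}$ of Frobenius to the
$T$-line, the excellent Frobenius. Fu \cite{Fu} discovered that a plane as above
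forces $\sigma_{\exc}$ to fix the parameter, and that it produces congruences
modulo $p^{2s}$ among the Laurent coefficients of $1/(1-Tg)$. The purpose of
this paper is to prove these results more simply.

\subsection{Main results}

The notation is explained in Section~\ref{sec:prelim}. Fix a completely
symmetric Laurent polynomial $g$ and a parameter $t\in\Z_p^\times$, and put
$f_t=1-tg$. We write $M_t$ for the Calabi--Yau crystal at $t$, $C$ for its
Cartier operator, and $\cF_2M_t$ for the submodule of second formal derivatives.

The first result is the main theorem of Fu's paper \cite[Theorem~1.1]{Fu}. The
original statement assumes in addition that the first two Hasse--Witt conditions
hold and that $H$ carries a weakly admissible filtration.

\begin{theorem}\label{thm:criterion}
Let $d\geq2$ and let $(H,\varphi)$ be an isocrystal over $\Q_p$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
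\item $\rho:M_t[1/p]\to H$ is a bounded surjection with
$\rho C=p^d\varphi^{-1}\rho$;
\item $H/H_{\varphi,\leq d-2}$ has dimension two;
\item $\rho(1/f_t)$ lies in a rank two subisocrystal $E\subset H$ with slopes
$0$ and $d$.
\end{enumerate}
Then the first two Hasse--Witt conditions hold at $t$, and $\rho$ induces an
isomorphism $(M_t/\cF_2M_t)[1/p]\simeq H/H_{\varphi,\leq d-2}$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the class of $1/f_t$ spans a $C$-stable line, that is,
$\lambda_1(t,t)=0$;
\item $D_s^{\bm,\bn}(t,t)\equiv0\pmod{p^{2s}}$ for all vertices $\bb$, all
$\bm,\bn\in C_{\bb}\cap\Z^n$, and all $s\geq1$;
\item $\sigma_{\exc}(t)=t$ whenever the excellent Frobenius is defined at $t$.
\end{enumerate}
\end{theorem}

The second result concerns the Hulek--Verrill family
\begin{equation}\label{eq:A4}
 g=(1+x_1+\dots+x_4)(1+x_1^{-1}+\dots+x_4^{-1}),\qquad t_*=-1/7.
\end{equation}
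Let $X$ be the quotient Calabi--Yau threefold at $t_*$, recalled in
Section~\ref{sec:geometry}, and put
$H_p=D_{\cris}(H^3_{\et}(X_{\overline\Q_p},\Q_p))$. Dummigan's conjecture
\cite[Conjecture~1.1]{Dummigan} asserts that the semisimplification of
$H^3_{\et}(X_{\overline\Q},\Q_p)$ is $W\oplus W'$. Here $W$ belongs to the
weight four newform $14.4.a.a$, and $W'$ is the Tate twist by $-1$ of the
representation of the weight two newform $14.2.a.a$. A recent preprint of Xiao
and Wu \cite{XW} gives a proof of this conjecture. We keep it as a hypothesis,
as in \cite[Theorem~1.2]{Fu}, which is the following statement.

\begin{theorem}\label{thm:A4}
Let $p>5$, $p\neq7$. Assume Dummigan's conjecture and the first two Hasse--Witt
conditions at $t_*$. Then $H_p$ is the direct sum of $D_{\cris}(W)$, which has
slopes $\{0,3\}$ and contains $\Fil^3H_p$, and $D_{\cris}(W')$, which has slopes
$\{1,2\}$. There is an isomorphism
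\[(M_{t_*}/\cF_2M_{t_*})[1/p]\simeq H_p/(H_p)_{\varphi,\leq1}\]
that carries $C$ to $p^3\varphi^{-1}$. The excellent Frobenius is defined at
$t_*$, and assertions \textup{(a)--(c)} of Theorem~\ref{thm:criterion} hold for
$t=t_*$.
\end{theorem}

\subsection{The method and earlier work}

Fu's proof of the criterion starts from the decomposition theorem of Beukers and
Vlasenko \cite[Theorem~4.2 and Corollary~5.9]{BV3}, which is proved there by
successive approximation. It then computes the Cartier slopes of
$M_t/\cF_2M_t$, estimates the growth of Frobenius iterates on $H$, and quotes
the coefficient congruences of \cite[Proposition~5.11]{BV3}. The fixed point
comes from the Taylor series of the Gauss--Manin connection
\cite[Lemma~3.1]{Fu}.

Our observation is that the hypotheses already supply the quotient that the
decomposition theorem constructs. The image of $M_t$ in
$H/H_{\varphi,\leq d-2}$ is a lattice of rank two on which $\det C$ is not
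divisible by $p^2$. On the other hand, a direct expansion gives
\[CM_t\subset\Z_p\,\frac1{f_t}+p\Z_p\,\frac{tg}{f_t^2}+p^2M_t.\]
Taking a determinant, we find that these two functions form a basis of the
lattice, and the rest follows in a few lines. The proof is complete at the end
of Section~\ref{sec:criterion}. It quotes no result of \cite{BV3} or \cite{Fu}.

The expansion just mentioned is that of \cite[Proposition~3.3]{BV1} and
\cite[\S4]{BV3}. The determinant argument is modelled on Mazur's inequality
between Newton and Hodge polygons \cite{Mazur} and on Katz's Newton--Hodge
decomposition \cite[\S1.6]{Katz}. From \cite{Fu} we keep the remark that $E$
becomes a line in the high slope quotient, and the binomial expansion of $1/f_v$
around $1/f_t$, of which we need only the linear term.

For the $A_4$ family, Fu builds a bounded surjection from the entire crystal
onto $H_p$ \cite[\S\S4, 6 and Appendix~A]{Fu}. This takes a continuity theorem
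for dagger cohomology, weights in rigid cohomology, vanishing theorems on the
permutohedral variety, and the Picard--Fuchs operator. We need none of these,
because our comparison map runs the other way, from a subspace of $H_p$ to
$(M_{t_*}/\cF_2M_{t_*})[1/p]$. It exists because an element of the crystal with
vanishing residue is a second formal derivative (Lemmas~\ref{lem:exact}
and~\ref{lem:residue}). The closest precedent is \cite{BVinst}, where
independence modulo completed exact forms is derived, for families near $T=0$,
from higher Hasse--Witt conditions.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and proves the Cartier congruence on which both
theorems rest.

\subsection{Isocrystals}

By an isocrystal we mean a finite-dimensional $\Q_p$-space $H$ with a linear
automorphism $\varphi$. Its slopes are the valuations of the eigenvalues of
$\varphi$, and $H_{\varphi,\leq r}$ is the part of slopes at most $r$. A linear
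map $M[1/p]\to H$ is bounded if it sends $M$ into a lattice.

\subsection{Dwork crystals and Cartier}

The setting is that of \cite[\S7]{BV3} and \cite[\S2.2]{Fu}. Let
$g\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ have reflexive Newton polytope $\Delta$,
and let $\Gamma\subset\Z^n$ be the lattice generated by its support. Let $\cG$
be a finite group of monomial substitutions that fix $g$. Complete symmetry
means that every nonzero lattice point of $\Delta$ is a vertex and that $\cG$
permutes the vertices transitively. The common vertex coefficient of $g$, the
order of $\cG$, and the index $[\Z^n:\Gamma]$ are assumed prime to $p$.

Fix $t\in\Z_p^\times$ and write $f=f_t$. Let $\widehat B$ be the $p$-adic
completion of $B=\Z_p[\bx^{\pm1},1/f]$; it depends only on $t$ modulo $p$. For a
vertex $\bb$, the coefficient of $\bx^{\bb}$ in $f$ is a unit, so
$\bx^{\bb}/f$ has a geometric series expansion supported in the cone $C_{\bb}$
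generated by $\Delta-\bb$. This \emph{expansion at $\bb$} extends to an
embedding of $\widehat B$ into the formal sums $\sum c_{\bu}\bx^{\bu}$ with
$c_{\bu}\in\Z_p$, and it remains injective modulo $p$.

Call $(m-1)!\,A/f^m$ a \emph{generator of level $m$} if $A$ is a $\cG$-invariant
Laurent polynomial over $\Z_p$ supported in $m\Delta^\circ\cap\Gamma$. As in
\cite{BV3,Fu}, we identify elements of the Calabi--Yau crystal with their
expansions. Its specialization $M=M_t\subset\widehat B$ then consists of the
sums $\sum c_j\eta_j$, where the $\eta_j$ are generators and $c_j\to0$ in
$\Z_p$. It is $p$-adically complete and torsion free. Put
\[\omega_0=\frac1f,\qquad
\omega_1=\Bigl(T\frac d{dT}\frac1{f_T}\Bigr)_{T=t}=\frac{tg}{f^2},\qquad
N=\Z_p\omega_0\oplus\Z_p\omega_1.\]
The functions $\omega_0,\omega_1$ are independent modulo $p\widehat B$, since
$g$ is nonconstant modulo $p$. By reflexivity, the only lattice point of
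$\Delta^\circ$ is $0$, and the lattice points of $2\Delta^\circ$ are those of
$\Delta$. By complete symmetry, an invariant polynomial supported in $\Delta$ is
a combination of $1$ and $g$. Thus the generators of level one lie in
$\Z_p\omega_0$, and those of level two lie in $N$.

The Cartier operator acts on expansions by
$C(\sum c_{\bu}\bx^{\bu})=\sum c_{p\bu}\bx^{\bu}$. It satisfies
$C(a(\bx^p)a')=a\,C(a')$. Define a Laurent polynomial $\delta$ by
$f(\bx)^p=f(\bx^p)-p\delta$. For a Laurent polynomial $A$ and $m\geq1$, put
$\ell=\lceil m/p\rceil$ and write
$A/f^m=Af^{p\ell-m}(f(\bx^p)-p\delta)^{-\ell}$. The binomial series gives
\begin{equation}\label{eq:cartier}
 C\Bigl(\frac A{f^m}\Bigr)
 =\sum_{r\geq0}p^r\binom{\ell+r-1}{r}\frac{A_r}{f^{\ell+r}},
 \qquad A_r=C(Af^{p\ell-m}\delta^r).
\end{equation}
Hence $C$ preserves $\widehat B$, does not depend on $\bb$, and commutes with
$\cG$. The next lemma shows that it preserves $M$, and describes its image.

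\begin{lemma}\label{lem:image}
One has $CM\subset\Z_p\omega_0+p\Z_p\omega_1+p^2M$.
\end{lemma}

\begin{proof}
By continuity it is enough to treat a generator $(m-1)!\,A/f^m$. Multiply
\eqref{eq:cartier} by $(m-1)!$ and put $k=\ell+r$. The $r$th term becomes
\[c_r\cdot(k-1)!\,\frac{A_r}{f^k},\qquad
c_r=\frac{p^r}{r!}\cdot\frac{(m-1)!}{(\ell-1)!}.\]
The polynomial $Af^{p\ell-m}\delta^r$ is invariant and is supported in
$pk\Delta^\circ\cap\Gamma$. Since $\Gamma\cap p\Z^n=p\Gamma$, the term is $c_r$
times a generator of level $k$. The second factor of $c_r$ has valuation
$\ell-1$. The first has valuation at least $\min(r,2)$ and tends to zero,
because $p$ is odd. Therefore $v_p(c_r)\geq\min(k-1,2)$, and the terms with
$k=1$, $k=2$, and $k\geq3$ lie in $\Z_p\omega_0$, $pN$, and $p^2M$ respectively.
\end{proof}

Consequently $C\omega_i\equiv\Lambda_{i0}\omega_0+\Lambda_{i1}\omega_1
\pmod{p^2M}$ for a matrix $\Lambda$, unique modulo $p^2$, whose entries
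$\Lambda_{i1}$ are divisible by $p$. Up to a change of basis, $\Lambda$ is the
second Hasse--Witt matrix of \cite[Definition~5.1]{BV3}. The \emph{first
Hasse--Witt condition} says that $\Lambda_{00}$, or equivalently the trace of
$\Lambda$, is a unit. The \emph{second} says that $\det\Lambda\notin p^2\Z_p$.

The module of second formal derivatives is
\[\cF_2=\cF_2M=\{\eta\in M:C^s\eta\in p^{2s}M\text{ for all }s\geq1\}.\]
When $M=N\oplus\cF_2$, the numbers $\lambda_i(t,t)$ are defined by
$C\omega_0\equiv\lambda_0(t,t)\omega_0+\lambda_1(t,t)\omega_1\pmod{\cF_2}$.

\subsection{Vertex coefficients and the excellent Frobenius}

Let $a_{\bm}$ be the coefficient of $\bx^{\bm}$ in the expansion of $\omega_0$
at $\bb$. The determinants in Theorem~\ref{thm:criterion} are
\[D_s^{\bm,\bn}(t,t)=a_{p^s\bm}\,a_{p^{s-1}\bn}-a_{p^s\bn}\,a_{p^{s-1}\bm}.\]
The determinant $D_s$ of \cite[Theorem~1.2]{Fu} is the case $\bm=-\bb$,
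$\bn=-2\bb$.

Let $R$ be the $p$-adic completion of $\Z_p[T,1/P(T)]$, where $P(t)$ is a unit,
and let $\sigma$ be a lift of Frobenius to $R$. The universal crystal
$\mathcal M$ over $R$ is formed from generators with denominator a power of
$f_T$, and $\mathcal M^{\sigma^j}$ is its twist by $\sigma^j$. Evaluation at
$T=t$ commutes with $C$ and maps $\mathcal M^{\sigma^j}$ into $M_{v_j}$, where
$v_j=\sigma^j(T)|_{T=t}$. The lift is \emph{excellent} if, for some
$\lambda\in R$,
\begin{equation}\label{eq:excellent}
 C^s\bigl(C(1/f_T)-\lambda/f_{\sigma(T)}\bigr)\in
 p^{2s}\mathcal M^{\sigma^{s+1}}\qquad\text{for all }s\geq0.
\end{equation}
We then write $\sigma_{\exc}(t)=v_1$. Under the standing assumptions on $g$, an
excellent lift exists when $P$ is the product of the first two normalized
Hasse--Witt determinants \cite[Theorems~7.3 and~7.15]{BV3}. Our proofs use only
the defining property \eqref{eq:excellent}.

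\section{A general criterion}\label{sec:criterion}

We now prove Theorem~\ref{thm:criterion}. We first recognize $M/\cF_2$ by the
determinant of $C$, and then draw the consequences of a Cartier-stable line.

\subsection{Quotients of rank two}

The following lemma takes the place of the decomposition theorem.

\begin{lemma}\label{lem:det}
Let $K\subset M$ be a $C$-stable submodule such that $Q=M/K$ is free of rank two
and $\det(C\mid Q)\notin p^2\Z_p$. Then $M=N\oplus K$ and $K=\cF_2$. Moreover,
$\det(C\mid Q)$ has valuation one, and the matrix of $C$ on $Q$ is congruent to
$\Lambda$ modulo $p^2$.
\end{lemma}

\begin{proof}
Let $\bar\omega_i$ be the image of $\omega_i$ in $Q$, and let $y_0,y_1$ be a
basis of $Q$. Lemma~\ref{lem:image} gives
\[\det(C\mid Q)\,y_0\wedge y_1=Cy_0\wedge Cy_1\in
p\Z_p\,\bar\omega_0\wedge\bar\omega_1+p^2\textstyle\bigwedge^2Q.\]
The left side is not divisible by $p^2$. So the determinant has valuation one
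and $\bar\omega_0,\bar\omega_1$ is a basis of $Q$. This gives $M=N\oplus K$ and
the assertion about $\Lambda$.

Now $CK\subset K\cap(N+p^2M)=p^2K$, so $K\subset\cF_2$. Conversely, $pC^{-1}$
preserves $Q$. The image in $Q$ of an element of $\cF_2$ therefore lies in
$p^{2s}C^{-s}Q\subset p^sQ$ for every $s$, and so it is zero.
\end{proof}

\subsection{Congruences and the fixed point}

All three assertions (a)--(c) come from a single eigenvector relation.

\begin{proposition}\label{prop:line}
Suppose that $M=N\oplus\cF_2$ and that $\eta=C\omega_0-\alpha\omega_0$ lies in
$\cF_2$ for some $\alpha\in\Z_p^\times$. Then assertions \textup{(a)--(c)} of
Theorem~\ref{thm:criterion} hold.
\end{proposition}

\begin{proof}
Assertion (a) is the hypothesis. By Lemma~\ref{lem:image},
$\eta\in\cF_2\cap(N+p^2M)=p^2\cF_2$, so $C^{s-1}\eta\in p^{2s}M$. The
coefficient of $\bx^{\bm}$ in this relation reads
$a_{p^s\bm}\equiv\alpha\,a_{p^{s-1}\bm}\pmod{p^{2s}}$. The same holds for $\bn$,
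and (b) follows.

For (c), let $v\equiv t\pmod p$. Since $f_v=f-(v-t)g$, one has
\[(m-1)!\,\frac A{f_v^m}
=\sum_{j\geq0}\frac{(v-t)^j}{j!}\cdot(m+j-1)!\,\frac{Ag^j}{f^{m+j}}.\]
Put $\varepsilon=(v-t)/t$. As $p$ is odd, the coefficients $(v-t)^j/j!$ tend to
zero, and they lie in $p\varepsilon\Z_p$ for $j\geq2$. Hence $M_v\subset M$, and
the case $m=A=1$ gives
\begin{equation}\label{eq:linear}
 1/f_v\in\omega_0+\varepsilon\omega_1+p\varepsilon M.
\end{equation}
Every $v_j$ is congruent to $t$ modulo $p$. Evaluating \eqref{eq:excellent} at
$t$ thus shows that $C\omega_0-c/f_v\in\cF_2$, where $v=\sigma_{\exc}(t)$ and
$c=\lambda(t)$. So $\alpha\omega_0\equiv c/f_v\pmod{\cF_2}$, and in particular
$c\neq0$. By \eqref{eq:linear}, the $\omega_1$-coordinate of this congruence has
the form $0=c\varepsilon(1+pz)$ with $z\in\Z_p$. Therefore $\varepsilon=0$.
\end{proof}

\subsection{Proof of the criterion}

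\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $V=p^d\varphi^{-1}$ and $\bar H=H/H_{\varphi,\leq d-2}$. Let $Q$ and $K$ be
the image and the kernel of $M\to\bar H$. By (i) and (ii), $Q$ is a lattice of
rank two in $\bar H$, and $C$ acts on it as $V$.

By (iii), the eigenvalues $\alpha,\beta$ of $V$ on $E$ have valuations $0$ and
$d$. These are distinct, so $\alpha,\beta\in\Q_p$. The eigenline of $\beta$ maps
to zero in $\bar H$, because $d\geq2$, while that of $\alpha$ does not. The
second eigenvalue of $V$ on $\bar H$ therefore lies in $\Q_p$. Its valuation is
less than $2$ by the definition of $\bar H$, hence at most $1$. So
$\det(C\mid Q)\notin p^2\Z_p$.

Lemma~\ref{lem:det} now gives $K=\cF_2$, which is the required isomorphism, and
$M=N\oplus\cF_2$. It also shows that the eigenvalues of $C$ on $Q$ have
valuations $0$ and $1$, which gives both Hasse--Witt conditions. Finally,
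$\rho(C\omega_0-\alpha\omega_0)=(V-\alpha)\rho(\omega_0)$ lies in the eigenline
of $\beta$. Hence $C\omega_0-\alpha\omega_0\in K$, and
Proposition~\ref{prop:line} applies.
\end{proof}

\begin{remark}
In \cite{Fu} the symbol $\cF_2M_t$ also denotes the specialization of the
corresponding submodule of $\mathcal M$. Under the Hasse--Witt conditions that
module is a complement of $N$. It lies in our $\cF_2$ because
$M_{v_j}\subset M$, so the two modules are equal.
\end{remark}

\section{The \texorpdfstring{$A_4$}{A4} family at
\texorpdfstring{$t_*=-1/7$}{t*=-1/7}}\label{sec:A4}

In this section $g$ is given by \eqref{eq:A4}, $t=t_*$, and the hypotheses of
Theorem~\ref{thm:A4} are in force. We first treat the crystal on its own, and
then compare it with $H_p$.

In homogeneous coordinates $x_i=y_i/y_0$ one has $g=5+\sum_{i\neq j}y_i/y_j$.
Thus $\Gamma=\Z^4$ is the root lattice $\{\bu\in\Z^5:\sum u_i=0\}$, and the
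vertices of $\Delta$ are the roots $\epsilon_i-\epsilon_j$, where
$\epsilon_0,\dots,\epsilon_4$ is the standard basis. The group
$\cG=S_5\times\{\pm1\}$ has order $240$. The standing assumptions of
Section~\ref{sec:prelim} hold for $p>5$, so the excellent Frobenius is defined
at $t$.

\subsection{The level two quotient}

Here the Hasse--Witt conditions are given, so we need a converse to
Lemma~\ref{lem:det}. This is the level two case of \cite[Corollary~5.9]{BV3}; we
include a short proof.

\begin{lemma}\label{lem:converse}
One has $M=N\oplus\cF_2$. The eigenvalues $\alpha,\alpha'$ of $C$ on
$Q=M/\cF_2$ lie in $\Z_p$ and have valuations $0$ and $1$.
\end{lemma}

\begin{proof}
Consider the $\Z_p$-linear projections $\pi$ of $M$ onto $N$. They form a
complete metric space. It is nonempty, because some two expansion coefficients
give a unit minor on $\omega_0,\omega_1$. By Lemma~\ref{lem:image}, $\pi C$
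takes values in the submodule $N'=\Z_p\omega_0+p\Z_p\omega_1$ of index $p$. Its
restriction $\Lambda_\pi$ to $N$ is congruent to $\Lambda$ modulo $p^2$, so it
maps $N$ isomorphically onto $N'$. Thus $\pi^+=\Lambda_\pi^{-1}\pi C$ is again a
projection onto $N$. For two projections $\pi_1,\pi_2$, the identity
$\pi_2C(1-\pi_2^+)=0$ gives
\[\Lambda_{\pi_1}(\pi_1^+-\pi_2^+)=\pi_1C(1-\pi_2^+)
=(\pi_1-\pi_2)\,C\,(1-\pi_2^+).\]
If $\pi_1\equiv\pi_2\pmod{p^k}$, the right side is divisible by $p^{k+2}$, since
$\pi_1-\pi_2$ kills $N$ and $CM\subset N+p^2M$. Hence
$\pi_1^+\equiv\pi_2^+\pmod{p^{k+1}}$. This contraction has a fixed point $\pi$,
which satisfies $\pi C=\Lambda_\pi\pi$. Apply Lemma~\ref{lem:det} to
$K=\ker\pi$. The trace of $C$ on $Q$ is a unit by the first Hasse--Witt
condition, which gives the last assertion.
\end{proof}

\subsection{Exact forms}

For $\bw\in\Gamma$ let $\theta_{\bw}$ be the derivation with
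$\theta_{\bw}\bx^{\bu}=\langle\bw,\bu\rangle\bx^{\bu}$. The standard pairing on
$\Gamma$ has discriminant $5$, so these derivations have the same $\Z_p$-span as
the $x_i\partial/\partial x_i$. Define
\[\dv:\widehat B\otimes\Gamma\to\widehat B,\qquad
a\otimes\bw\mapsto\theta_{\bw}a.\]
This map is $\cG$-equivariant. With $C$ acting on the first factor, it satisfies
$C\circ\dv=p\,\dv\circ\,C$, so exact forms gain a factor $p$ at each application
of $C$. The next lemma shows that those lying in $M$ gain $p^2$.

\begin{lemma}\label{lem:exact}
Let $\eta\in M$, and suppose that $p^k\eta=c+\dv\xi$ for some $k\geq0$,
$c\in\Z_p$, and $\xi\in\widehat B\otimes\Gamma$. Then $\eta\in\cF_2$.
\end{lemma}

\begin{proof}
Put $\bb=\epsilon_0-\epsilon_1$, $\bb'=\epsilon_0-\epsilon_2$, and
$\be=\bb'-\bb$. The linear form $L(\bu)=u_0-u_1-u_2$ is at most $2$ on $\Delta$,
and $\bb,\bb'$ are the only lattice points of $\Delta$ where it equals $2$.
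Expand at $\bb$, and call $\bx^{\bu}$ an \emph{edge term} if $L(\bu)=0$.
Elements of $M$ have no edge terms, because their numerators have interior
support. In particular $\eta$ has no constant term. Neither has $\dv\xi$, so
$c=0$. After averaging over $\cG$, we may assume that $\xi$ is invariant.

Let $\mathcal X$ be the module of invariant $\zeta\in\widehat B\otimes\Gamma$
such that $\dv\zeta$ has no edge terms. It contains $\xi$, is stable under $C$,
and is saturated in $\widehat B\otimes\Gamma$. We claim that each
$\zeta\in\mathcal X$ satisfies $C^s\zeta\in p\mathcal X$ for large $s$.

Modulo $p$, only the term $r=0$ of \eqref{eq:cartier} remains. So $C$ lowers the
pole order from $m$ to $\lceil m/p\rceil$, and eventually to $1$. If $A$ is
supported in $j\Delta$ with $j\geq1$, then $C(A/f)\equiv C(Af^{p-1})/f$, and by
reflexivity the new numerator is supported in $\lceil j/p\rceil\Delta$. For
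large $s$ we therefore have
\[C^s\zeta\equiv\sum_{\bu\in\Delta\cap\Gamma}\frac{\bx^{\bu}}f\otimes\bw_{\bu}
\pmod p,\qquad \bw_{\bu}\in\Gamma/p\Gamma.\]
Invariance means that $\bw_{\gamma\bu}=\gamma\bw_{\bu}$ for $\gamma\in\cG$.
Taking $\gamma=-1$ gives $\bw_0=0$. The element $\gamma=-(0\,1)$ fixes $\bb$,
and its fixed vectors in $\Gamma/p\Gamma$ are the multiples of $\bb$. By
transitivity, there is a scalar $\kappa\in\mathbb F_p$ with
$\bw_{\bv}=\kappa\bv$ for every root $\bv$. Now
$f=-t\,\bx^{\bb}(1+\bx^{\be}+\cdots)$, where the omitted terms have $L<0$. So
only $\bv=\bb,\bb'$ contribute to the edge part of $\dv C^s\zeta$, which modulo
$p$ equals
\[-\frac\kappa t\Bigl(\theta_{\bb}\frac1{1+\bx^{\be}}
+\theta_{\bb'}\frac{\bx^{\be}}{1+\bx^{\be}}\Bigr)
=-\frac\kappa t\,\theta_{\be}\frac{\bx^{\be}}{1+\bx^{\be}}
=-\frac{2\kappa}t\,\frac{\bx^{\be}}{(1+\bx^{\be})^2}.\]
Thus $\kappa=0$, and the claim is proved. Iterating it gives $C^s\xi\to0$.
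Consequently
\begin{equation}\label{eq:decay}
 p^{-s}C^s\eta=p^{-k}\dv(C^s\xi)\longrightarrow0
 \quad\text{in }\widehat B[1/p].
\end{equation}

Suppose that $\eta\notin\cF_2$. Replacing $\eta$ by $(C-\alpha')\eta$ if
necessary, which preserves \eqref{eq:decay}, we may assume that its image in $Q$
is an eigenvector, with eigenvalue $\nu\in\{\alpha,\alpha'\}$. The elements
$\eta_s=\nu^{-s}C^s\eta$ all have the same nonzero image in $Q[1/p]$, and
\[\eta_{s+1}-\eta_s=\nu^{-s-1}C^s(C\eta-\nu\eta)\in p^{s-1}M.\]
So they converge in $M[1/p]\subset\widehat B[1/p]$ to a nonzero limit. Since
$p/\nu\in\Z_p$, this contradicts \eqref{eq:decay}.
\end{proof}

\subsection{The threefold and its holomorphic form}\label{sec:geometry}

We recall the model of \cite[\S2.4]{COKM} used in \cite{Fu}. Add a sixth
homogeneous coordinate $y_5$, put $(a_0,\dots,a_5)=(T,\dots,T,1)$, and let
\[P_1=\sum_{\mu=0}^5y_\mu,\qquad P_2=\sum_{\mu=0}^5\frac{a_\mu}{y_\mu}.\]
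On $P_1=0$ one has $y_5P_2=f_T$. Hence the locus $P_1=P_2=0$ in the
five-dimensional torus is isomorphic to $Y_T=\{f_T=0\}\subset\Gm^4$. Let
$\widetilde Y_T$ be its closure in the permutohedral toric fivefold. This
fivefold is smooth and projective. It is covered by affine spaces, one for each
ordering $(i_0,\dots,i_5)$ of the indices, with coordinates
$z_k=y_{i_k}/y_{i_{k-1}}$.

The five-cycle on $y_0,\dots,y_4$ and the involution
$y_\mu\mapsto a_\mu/y_\mu$ generate a group $G$ of order ten. It acts freely on
$\widetilde Y_t$ over $\Q$ \cite[\S2]{COES}, and $X=\widetilde Y_t/G$. Dummigan
works with a birational Calabi--Yau model. The two have the same zeta function
at almost all primes \cite{Batyrev}, and hence the same semisimplified $H^3$ by
purity and the Chebotarev theorem; compare \cite[Proposition~6.2]{Fu}.

Put $\Omega=d\log x_1\wedge\dots\wedge d\log x_4$. The only geometric input is
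the following lemma. Its proof is the Jacobian calculation of
\cite[Lemma~6.6]{Fu}, written in the charts above.

\begin{lemma}\label{lem:model}
The family $\widetilde Y_T$ is smooth and projective over
\[S=\operatorname{Spec}\Z_p\bigl[T,\,1/\bigl(T(T-1)(9T-1)(25T-1)\bigr)\bigr],\]
and $t\in S(\Z_p)$. The form $\Res_{Y_T}(\Omega/f_T)$ extends to a regular
$G$-invariant relative three-form $\widetilde\omega$ on $\widetilde Y_T$.
\end{lemma}

\begin{proof}
At $T=t$ the last three factors are $-8/7$, $-16/7$, and $-32/7$, so
$t\in S(\Z_p)$. In a chart, the two equations are
\[q_1=P_1/y_{i_0}=1+z_1+z_1z_2+\dots+z_1\cdots z_5,\qquad
q_2=y_{i_5}P_2=a_{i_5}+a_{i_4}z_5+\dots+a_{i_0}z_1\cdots z_5.\]
At a common zero with $z_1\cdots z_5=0$, one has
\[z_1\,\partial q_1/\partial z_1=-1,\qquad
z_5\,\partial q_1/\partial z_5=0,\qquad
z_5\,\partial q_2/\partial z_5=-a_{i_5}.\]
So $q_1=q_2=0$ is smooth there and transverse to the boundary. At a singular
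point in the torus, the vectors $(y_\mu)$ and $(a_\mu/y_\mu)$ would be
proportional. Then $y_i=\pm y_0$ for $i\leq4$ and $Ty_5^2=y_0^2$. The equation
$P_1=0$ would force $m^2T=1$ for some $m\in\{1,3,5\}$, which is excluded on $S$.

The logarithmic volume form of the five-dimensional torus, divided by $P_1P_2$,
equals $\pm dz_1\wedge\dots\wedge dz_5/(q_1q_2)$ in each chart. Its double
residue is therefore regular. On the torus, its residue along $P_1=0$ is
$\pm\Omega/(y_5P_2)=\pm\Omega/f_T$. This gives $\widetilde\omega$. It is
invariant because $G$ acts on $\Gm^4$ by substitutions of determinant one that
fix $f_T$.
\end{proof}

\subsection{The residue map}

Write $Y=Y_t$, $\widetilde Y=\widetilde Y_t$, and $U=\Gm^4\setminus Y$, all over
$\Z_p$. Let $H^i_{\MW}$ denote the Monsky--Washnitzer cohomology of the special
fiber. We use three standard facts.
\begin{enumerate}[label=\textup{(R\arabic*)}]
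\item For a smooth affine $\Z_p$-scheme, $H^i_{\MW}$ is the de Rham cohomology
of the weak completion of its coordinate ring, with $p$ inverted. It is
finite-dimensional, and any lift of Frobenius induces the same automorphism
$\varphi$ of it \cite{vdP,Berthelot}.
\item The Gysin sequence
$H^4_{\MW}(\Gm^4)\to H^4_{\MW}(U)\xrightarrow{\Res}H^3_{\MW}(Y)$ is exact, and
its first term is spanned by $\Omega$. The map $\Res$ is compatible with the
Poincar\'e residue of algebraic forms, and
$\Res\circ\,\varphi=p\,\varphi\circ\Res$ \cite{Monsky,Berthelot,Tsuzuki}.
\item With its Hodge filtration and crystalline Frobenius,
$H^3_{\dR}(\widetilde Y_{\Q_p})$ is the weakly admissible module
$D_{\cris}(H^3_{\et}(\widetilde Y_{\overline\Q_p},\Q_p))$ \cite{BO,Tsuji}. The
restriction map $j^*:H^3_{\dR}(\widetilde Y_{\Q_p})\to H^3_{\MW}(Y)$ commutes
with Frobenius \cite[\S1]{Berthelot}.
\end{enumerate}
In particular $H_p=H^3_{\dR}(\widetilde Y_{\Q_p})^G$. Put $V=p^3\varphi^{-1}$,
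both on $H_p$ and on $H^3_{\MW}(Y)$.

The weak completion $B^\dagger\subset\widehat B$ consists of the sums
$\sum_kp^kA_k/f^{m_k}$ in which $m_k$ and the degree of the Laurent polynomial
$A_k$ grow at most linearly in $k$. It is stable under $C$ by
\eqref{eq:cartier}, and it contains $M$ because $v_p((m-1)!)\geq m/p-1$. We may
therefore define
\[\mathcal R:M[1/p]\to H^3_{\MW}(Y),\qquad
\mathcal R(\eta)=\Res[\eta\,\Omega].\]
No continuity of $\mathcal R$ will be needed, and we do not have to determine
its image. As in \cite[Theorem~4.1]{Fu}, the first assertion below is the
classical relation between Cartier and Frobenius.

\begin{lemma}\label{lem:residue}
One has $\mathcal RC=V\mathcal R$ and $\ker\mathcal R\subset\cF_2[1/p]$. There
are classes $h_0\in\Fil^3H_p$ and $h_1\in H_p$ with
$\mathcal R(\omega_i)=j^*h_i$.
\end{lemma}

\begin{proof}
By (R1), $H^4_{\MW}(U)$ is the quotient of $B^\dagger[1/p]$ by
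$\dv(B^\dagger[1/p]\otimes\Gamma)$. So $C$ acts on it. The lift
$\bx\mapsto\bx^p$ sends $a(\bx)\Omega$ to $p^4a(\bx^p)\Omega$, whence
$C\varphi=p^4$. Thus $C=p^4\varphi^{-1}$ on $H^4_{\MW}(U)$, and (R2) gives
$\mathcal RC=V\mathcal R$.

If $\mathcal R(\eta)=0$, then by (R2) the function $\eta$ is the sum of a
constant and an element of $\dv(B^\dagger[1/p]\otimes\Gamma)$. After clearing
denominators, Lemma~\ref{lem:exact} shows that $\eta\in\cF_2[1/p]$.

Let $h_0$ and $h_1$ be the values at $T=t$ of the class of $\widetilde\omega$
and of its Gauss--Manin derivative along $T\,d/dT$. Both are $G$-invariant, by
Lemma~\ref{lem:model}. In characteristic zero, the connection commutes with
restriction to $Y_T$ and with the Poincar\'e residue, and on
$\Gm^4\setminus Y_T$ it differentiates the coefficient of $\Omega$. Hence
$j^*h_i=\Res[\omega_i\,\Omega]$.
\end{proof}

\subsection{Proof of the \texorpdfstring{$A_4$}{A4} theorem}

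\begin{proof}[Proof of Theorem~\ref{thm:A4}]
We first split $H_p$, using duality as in \cite[Proposition~6.3]{Fu}. The
representations $W$ and $W'$ are irreducible \cite{Ribet}, with Hodge degrees
$\{0,3\}$ and $\{1,2\}$ \cite{Scholl}. Each of $W$, $W'$, and
$H^3_{\et}(X_{\overline\Q},\Q_p)$ is isomorphic to its dual twisted by $-3$. One
of $W,W'$ is a subrepresentation of the cohomology. The other is then a
quotient, and so by duality it is a subrepresentation as well. Hence
$H_p=E\oplus E'$, where $E=D_{\cris}(W)$ and $E'=D_{\cris}(W')$. The Hodge
degrees give $h_0\in\Fil^3H_p\subset E$. By weak admissibility, the valuations
of the two eigenvalues of $V$ add up to $3$ on each summand, and on $E'$ they
lie in $[1,2]$.

Let $H'=\Q_p[V]h_0+\Q_p[V]h_1\subset H_p$. Suppose that
$u_0(V)h_0+u_1(V)h_1=0$ for polynomials $u_0,u_1$. Applying $j^*$ and
Lemma~\ref{lem:residue}, we get
$u_0(C)\omega_0+u_1(C)\omega_1\in\ker\mathcal R\subset\cF_2[1/p]$. There is thus
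a well-defined surjection
\[\varpi:H'\to Q[1/p],\qquad\varpi(h_i)=\bar\omega_i,\qquad\varpi V=C\varpi.\]
In particular, the numbers $\alpha,\alpha'$ of Lemma~\ref{lem:converse} are
eigenvalues of $V$ on $H'$.

The unit $\alpha$ cannot occur on $E'$. So it occurs on $E$, and the other
eigenvalue $\beta$ on $E$ has valuation $3$. Then $\alpha'$ occurs on $E'$. This
shows that $E$ has slopes $\{0,3\}$ and $E'$ has slopes $\{1,2\}$. The
eigenlines of $\alpha$ and $\alpha'$ lie in $H'$ and span a complement of
$(H_p)_{\varphi,\leq1}$. The map $\varpi$ is an isomorphism on their span, and
it kills $H'\cap(H_p)_{\varphi,\leq1}$. Hence it induces
$H_p/(H_p)_{\varphi,\leq1}\simeq Q[1/p]$.

Finally, $h_0\in E$ gives $(V-\beta)(V-\alpha)h_0=0$. Apply $\varpi$. Since
$C-\beta$ is invertible on $Q[1/p]$, we obtain
$C\omega_0-\alpha\omega_0\in\cF_2$. Proposition~\ref{prop:line} gives (a)--(c).
\end{proof}

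\section{A further remark on ordinary primes}

Removing the Hasse--Witt hypothesis from the criterion has a consequence for the
$A_4$ fiber. Nothing above depends on it, and unlike the preceding sections it
relies on Fu's comparison map.

Assume Dummigan's conjecture and let $p>5$, $p\neq7$. By Theorem~\ref{thm:A4},
the two Hasse--Witt conditions at $t_*$ imply that both newforms are ordinary at
$p$. The converse is predicted in \cite[\S10.5]{Fu}, and it can now be deduced.
If both forms are ordinary, then $D_{\cris}(W)$ and $D_{\cris}(W')$ have slopes
$\{0,3\}$ and $\{1,2\}$. The surjection of
\cite[Theorem~6.10 and Proposition~6.11]{Fu} is constructed without any
ordinarity assumption, and it sends $1/f_{t_*}$ into $\Fil^3H_p$. It therefore
satisfies (i)--(iii) with $d=3$ and $E=D_{\cris}(W)$, and
Theorem~\ref{thm:criterion} yields both Hasse--Witt conditions.

\end{document}
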